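\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SecSet}{\textsc{Secure Set}}
\newcommand{\QSAT}{\textsc{Qsat}$_2$}
\newcommand{\MSS}{\textsc{Multidimensional Subset Sum}}
\newcommand{\Sptwo}{\ensuremath{\Sigma^{\mathrm P}_2}}
\newcommand{\Wone}{\ensuremath{\mathrm{W}[1]}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{.93\linewidth}
#1\\[1mm]\textbf{Input:} #2\\\textbf{Question:} #3\end{minipage}}\end{center}}

\title{Complexity of Secure Sets via Direct Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S$ of vertices is secure if, for every $X\subseteq S$, at least half of
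the closed neighborhood of $X$ lies in $S$. Bliem and Woltran showed that it is
\Sptwo-complete to decide whether a graph has a non-empty secure set of size at
most $k$. Their proof is a chain of four reductions through auxiliary problems.
We replace it by one short reduction from \QSAT. It covers all eight problem
variants in their theorem, and it shows that hardness persists on split graphs.
We also give an independent short proof of their second hardness result,
\Wone-hardness with respect to treewidth.
\end{abstract}

\section{Introduction}

A recurring task in the study of networks is to find a group of vertices that
can withstand pressure from outside. The \emph{secure sets} of Brigham, Dutton
and Hedetniemi~\cite{BDH} model groups that can do so even when many members are
attacked at once. The \SecSet{} problem asks whether a given graph has a
non-empty secure set with at most $k$ vertices.

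Ho~\cite{Ho} proved that merely checking a given set is co-NP-complete. Bliem
and Woltran~\cite{BW} then showed that \SecSet{} and seven variants of it are
\Sptwo-complete. Theirs is the only earlier proof we know of. It encodes a
quantified formula in a graph with sixteen classes of vertices, and it uses side
constraints that forbid vertices, require vertices, or make pairs of vertices
complementary. Three further reductions, each with its own gadget and
correctness proof, remove these constraints one at a time.

Our main contribution is a proof of this theorem that uses no side constraints.
The graph consists of one clique and one independent set, and the argument rests
on two ideas. First, every solution has to contain a vertex whose closed
neighborhood has exactly $2k$ elements. This turns the upper bound $k$ into an
equality, so a solution can omit only a few of the vertices that represent
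literals. Second, a set $X$ of such vertices has a fixed number of defenders
besides its own members, and it has too many attackers exactly when it satisfies
all clauses in a consistent way. A small secure set is thus a way of blocking
all satisfying assignments by a few deletions.

Blocking problems have been studied systematically by Gr\"une and
Wulf~\cite{GW1,GW2}. Our preprocessing of the formula adapts two devices from
their work: extra variables that punish a blocker who does not choose a truth
assignment, and copies that protect an element from deletion. We prove the
little that we need from scratch. Chaplick, Gutowski and Krawczyk~\cite{CGK}
also start from a blocking problem to show \Sptwo-hardness of the related
\textsc{Defensive Domination} problem, with a different construction. Excluding
a vertex from all solutions by giving it $2k$ neighbors is an idea we take
from~\cite{BW}.

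Our second contribution concerns treewidth. The \Wone-hardness proof
in~\cite{BW} reuses the three reductions that we have just dispensed with, so we
give a direct proof of that result as well. It starts from \MSS~\cite{GKO}. As
in a reduction of Gaikwad and Maity~\cite{GM} for defensive alliances, it uses
one vertex per coordinate and a shared pool of excluded vertices. As
in~\cite{BW}, it propagates membership along paths. The algorithms in~\cite{BW}
are not the subject of this paper.

Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:main}
contains the complete proof of \Sptwo-completeness, Section~\ref{sec:tw} treats
treewidth, and Section~\ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}

Graphs are finite, simple and undirected. For a vertex set $X$, we write $N[X]$
for the set of vertices that lie in $X$ or have a neighbor in $X$, and we
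abbreviate $N[\{v\}]$ to $N[v]$. A graph is \emph{split} if its vertices can be
partitioned into a clique and an independent set.

\begin{definition}
Let $S$ be a set of vertices and let $X\subseteq S$. The \emph{defenders} of $X$
are the vertices in $N[X]\cap S$, and its \emph{attackers} are the vertices in
$N[X]\setminus S$. We call $S$ \emph{secure} if no $X\subseteq S$ has more
attackers than defenders.
\end{definition}

\problem{\SecSet}{A graph $G$ and an integer $k$ with $1\le k\le |V(G)|$.}
{Does $G$ have a secure set $S$ with $1\le |S|\le k$?}

Three generalizations are considered in~\cite{BW}. In \SecSet$^{\mathrm F}$, the
input also lists \emph{forbidden} vertices, which $S$ must avoid. In
\SecSet$^{\mathrm{FN}}$, it further lists \emph{necessary} vertices, which $S$
must contain. In \SecSet$^{\mathrm{FNC}}$, it further lists \emph{complementary}
pairs, from each of which $S$ must contain exactly one vertex. Each of these
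four problems has an \emph{exact} version that demands $|S|=k$. We refer to
these as the \emph{eight variants}.

Applying the definition of security to $X=\{v\}$ gives the following.

\begin{observation}\label{obs:half}
If $S$ is secure and $v\in S$, then $S$ contains at least half of $N[v]$. In
particular, if $|S|\le k$, then $|N[v]|\le 2k$, and $|N[v]|=2k$ implies $|S|=k$
and $S\subseteq N[v]$.
\end{observation}

We use only two hardness results. The first is the \Sptwo-completeness of
\QSAT~\cite{Stockmeyer,Wrathall}, which asks whether a given formula
\[
\varphi=\exists x_1\dots\exists x_n\,\forall y_1\dots\forall y_r\;\neg\theta
\]
is true, where $\theta$ is in conjunctive normal form. The second, needed only
in Section~\ref{sec:tw}, is the \Wone-hardness of \textsc{Clique} parameterized
by the size of the clique. For this result and for the standard notions of
parameterized complexity and treewidth, see~\cite{Cygan}.

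\section{Complexity of the Secure Set Problem}\label{sec:main}

The goal of this section is the main theorem of~\cite{BW}, with an added
restriction on the input graph.

\begin{theorem}\label{thm:main}
All eight variants of \SecSet{} are \Sptwo-complete, even on split graphs.
\end{theorem}

We first rephrase \QSAT{} as a blocking problem and then read off the graph.

\subsection{Blocking All Covers}

Fix a formula $\varphi$ as above. We may assume that $n\ge1$ and that $\theta$
has at least one clause. We view clauses as sets of literals. Introduce new
variables $z_1,\dots,z_n$, and call the $q=r+n$ variables $y_j$ and $z_i$
\emph{inner}. Let $\mathcal C$ consist of the clauses
\begin{enumerate}
\item[(a)] $C\cup\{z_1,\dots,z_n\}$ for every clause $C$ of $\theta$, and
\item[(b)] $\{x_i,\overline{z_i}\}$ and $\{\overline{x_i},\overline{z_i}\}$ for
$1\le i\le n$.
\end{enumerate}
Put $m=|\mathcal C|$, so that $m\ge3$.

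Let $L$ consist of one copy of each of the $2n$ literals $x_i,\overline{x_i}$
and of $n+1$ copies of each of the $2q$ inner literals. We partition $L$ into
$2n+q$ \emph{groups}. Each $x_i$ and each $\overline{x_i}$ forms a group by
itself. For each inner variable, the copies of its two literals together form
one group. A \emph{cover} is a subset of $L$ that contains at most one element
of each group and, for each clause in $\mathcal C$, a copy of some literal of
that clause.

The point of the variable $z_i$ is that it yields a cover whenever both $x_i$
and $\overline{x_i}$ are available.

\begin{lemma}\label{lem:block}
The formula $\varphi$ is true if and only if some set $B\subseteq L$ with
$|B|\le n$ intersects every cover.
\end{lemma}

\begin{proof}
\emph{``Only if'' direction.} Let $\alpha$ be an assignment to $x_1,\dots,x_n$
that does not extend to a model of $\theta$, and let $B$ consist of the $n$
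literals that $\alpha$ makes false. Suppose that a cover $X$ avoids $B$. For
each $i$, one of the clauses (b) forces $X$ to contain a copy of
$\overline{z_i}$, so $X$ contains no copy of $z_i$. By (a), $X$ therefore
contains a copy of a literal from every clause of $\theta$. The $x$-literals in
$X$ are true under $\alpha$, and no two $y$-literals in $X$ are complementary.
Hence $\alpha$ extends to a model of $\theta$, a contradiction.

\medskip\noindent
\emph{``If'' direction.} Since $|B|\le n$, every inner literal has a copy
outside $B$, and we identify the literal with one such copy. For each $i$, the
set $\{x_i,\overline{x_i},z_i\}\cup\{\overline{z_j}\mid j\ne i\}$ is a cover, so
$B$ contains $x_i$ or $\overline{x_i}$. As $|B|\le n$, the set $B$ consists of
exactly one literal of each $x_i$. Let $\alpha$ be the assignment that makes
these literals false. If $\alpha$ extended to a model of $\theta$, then the
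literals true in that model, together with
$\overline{z_1},\dots,\overline{z_n}$, would form a cover avoiding $B$. Hence
$\varphi$ is true.
\end{proof}

\subsection{Hardness of Secure Set}

\begin{definition}\label{def:graph}
Let $k=(m-1)+|L|-n$. The vertex set of the graph $G$ is the disjoint union of
$L$ and three further sets:
\begin{itemize}
\item a set $D$ of $m-1$ vertices;
\item a set $F$ that has a \emph{clause vertex} for each clause in $\mathcal C$,
a \emph{group vertex} for each group, and as many padding vertices as are needed
to make $|D\cup L\cup F|=2k$;
\item a set $W$ of $2k$ vertices.
\end{itemize}
The set $D\cup F$ is a clique. All edges between $D$ and $L$ and all edges
between $F$ and $W$ are present. Finally, each element of $L$ is adjacent to the
vertex of its group and to the vertices of the clauses that contain its literal.
There are no other edges.
\end{definition}

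The padding is possible: since $|L|=2n+2(n+1)q$, the number of padding vertices
is
\[
2k-(m-1)-|L|-m-(2n+q)=(2n+1)(q-1)\ge0 .
\]
The set $L\cup W$ is independent, so $G$ is split. Every $d\in D$ has
$N[d]=D\cup L\cup F$, a set of exactly $2k$ vertices.

Covers can be recognized in $G$ by counting. A set $X\subseteq L$ is adjacent to
at most $|X|$ group vertices, at most $m$ clause vertices, and no padding
vertex. Both bounds are attained precisely when $X$ is a cover. Thus, for all
$X\subseteq L$,
\begin{equation}\label{eq:count}
|N[X]\cap F|\ge |X|+m\quad\Longleftrightarrow\quad X\text{ is a cover}.
\end{equation}

\begin{lemma}\label{lem:reduction}
If $\varphi$ is true, then $G$ has a secure set of size exactly $k$. If $G$ has
a non-empty secure set of size at most $k$, then $\varphi$ is true.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is true. Take $B$ from Lemma~\ref{lem:block}, enlarged if
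necessary to exactly $n$ elements, and let $S=D\cup(L\setminus B)$. Then
$|S|=k$. Consider a non-empty $X\subseteq S$.
\begin{itemize}
\item If $X$ intersects $D$, then $N[X]=D\cup L\cup F$, so $X$ has $k$ defenders
and $k$ attackers.
\item Otherwise $X\subseteq L\setminus B$, so $X$ is not a cover. Its defenders
are the $|X|+m-1$ vertices of $X\cup D$. Its attackers are the vertices of
$N[X]\cap F$, and by~\eqref{eq:count} there are at most $|X|+m-1$ of them.
\end{itemize}
Hence $S$ is secure.

Conversely, let $S$ be secure with $1\le|S|\le k$. Each $f\in F$ has
$|N[f]|>2k$ because of $W$, so $S\cap F=\emptyset$ by
Observation~\ref{obs:half}. Moreover, $S$ is not contained in the independent
set $L\cup W$, since a vertex of $S$ would then have one defender and at least
two attackers (note that $|D|,|F|\ge2$). So $S$ contains some $d\in D$. As
$|N[d]|=2k$, Observation~\ref{obs:half} gives $|S|=k$ and
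$S\subseteq N[d]\setminus F=D\cup L$. Consequently, $B=L\setminus S$ has at most
$|D|+|L|-k=n$ elements.

A cover $X\subseteq S$ would have at most $|X\cup D|=|X|+m-1$ defenders and,
by~\eqref{eq:count}, at least $|X|+m$ attackers. Therefore $B$ intersects every
cover, and $\varphi$ is true by Lemma~\ref{lem:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(G,k)$ is computable in polynomial time. By
Lemma~\ref{lem:reduction}, both \SecSet{} and its exact version are \Sptwo-hard
on split graphs. The other six variants contain one of these two as the special
case in which all additional lists are empty. For membership in \Sptwo, guess
$S$, check its size and the side constraints, and ask an NP oracle whether some
subset of $S$ has more attackers than defenders.
\end{proof}

\section{Complexity of Secure Set Parameterized by Treewidth}\label{sec:tw}

We now turn to the second hardness theorem of~\cite{BW}. For instances with
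complementary pairs, that paper measures treewidth after adding an edge for each
pair. Our instances have no such pairs, so this makes no difference.

\begin{theorem}\label{thm:tw}
All eight variants of \SecSet{} are \Wone-hard when parameterized by treewidth.
\end{theorem}

We reduce from the following problem, whose hardness is due to Ganian, Klute and
Ordyniak~\cite{GKO}. For completeness, we include a proof by the standard
encoding of cliques.

\problem{\MSS}{Vectors $a_1,\dots,a_n,t\in\mathbb Z_{\ge0}^d$, written in unary.}
{Is there a set $I\subseteq\{1,\dots,n\}$ with $\sum_{i\in I}a_i=t$?}

\begin{lemma}\label{lem:mss}
\MSS{} is \Wone-hard when parameterized by~$d$.
\end{lemma}

\begin{proof}
Suppose we seek a clique of size $p$ in a graph on $\{1,\dots,M\}$. For distinct
$i,j\in\{1,\dots,p\}$, we use coordinates named $i$, $\{i,j\}$ and $(i,j)$, with
targets $1$, $1$ and $M$, respectively. For each $i$ and each vertex $v$, create
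a vector with entry $1$ at $i$ and entry $v$ at every $(i,j)$. For each $i<j$
and each ordered pair $(u,v)$ of adjacent vertices, create a vector with entry
$1$ at $\{i,j\}$, entry $M-u$ at $(i,j)$ and entry $M-v$ at $(j,i)$. All other
entries are zero.

Meeting the targets of the first two kinds means choosing one vertex $v_i$ for
each $i$ and one adjacent pair for each $i<j$. The remaining targets are then
met exactly if the pair chosen for $i<j$ is always $(v_i,v_j)$. Such a choice
exists if and only if there is a clique of size $p$. The reduction takes
polynomial time, and $d=O(p^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Given an instance of \MSS, define for $1\le j\le d$
\[
T_j=\sum_{i=1}^n a_i(j),\qquad a_0(j)=T_j+3,\qquad s_j=t(j)+T_j+4,
\]
and let $k=s_1+\dots+s_d$. We build a graph $G$ as follows.
\begin{itemize}
\item For $0\le i\le n$, take a (possibly empty) path $P_i$ that has $a_i(j)$
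vertices of \emph{color} $j$ for each $j$, in any order.
\item For each $j$, add a vertex $c_j$ adjacent to all vertices of color $j$ and
to a set $Q_j$ of $2t(j)$ new vertices.
\item Add a set $W$ of $2k$ vertices and a set $F=\{f_1,f_2,f_3,f_4\}$. Join
each vertex of $F$ to all vertices of $W$, to every $c_j$, and to all vertices
of every $Q_j$.
\item Join each path vertex $v$ to $f_1,\dots,f_{\delta(v)+2}$, where
$\delta(v)\le 2$ is the number of neighbors of $v$ on its path.
\end{itemize}
This takes polynomial time. Deleting $F$ and $c_1,\dots,c_d$ leaves a disjoint
union of paths, so $G$ has treewidth at most $d+5$. We have
\[
|N[c_j]|=1+(2T_j+3)+2t(j)+4=2s_j .
\]
For a path vertex $v$, we have $|N[v]|=2(\delta(v)+2)$, and exactly half of
$N[v]$ lies in $F$.

Suppose that $\sum_{i\in I}a_i=t$. Let $S$ consist of $c_1,\dots,c_d$ and the
vertices of all $P_i$ with $i\in I\cup\{0\}$. The sets $N[c_j]\cap S$ partition
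$S$ and have sizes $s_j$, so $|S|=k$. Consider a non-empty $X\subseteq S$, and
let $J=\{j\mid c_j\in X\}$. Note that a path vertex in $S$ has attackers only in
$F$. If $J=\emptyset$, choose $v\in X$ with $\delta(v)$ maximum. Then $X$ has
$\delta(v)+2$ attackers, and $v$ alone has that many defenders. If
$J\neq\emptyset$, then every attacker of $X$ lies in $N[c_j]\setminus S$ for
some $j\in J$, because $F\subseteq N[c_j]$. So $X$ has at most
$\sum_{j\in J}s_j$ attackers, and the disjoint sets $N[c_j]\cap S$ with $j\in J$
supply that many defenders. Hence $S$ is secure.

Conversely, let $S$ be secure with $1\le|S|\le k$. We use
Observation~\ref{obs:half} throughout. The set $S$ avoids $F$ because of $W$. It
also avoids $W$ and every $Q_j$, since their vertices have four neighbors in $F$
and at most one other neighbor. If $S$ contains a path vertex $v$, then it
contains all of $N[v]\setminus F$. Thus $S$ contains each path entirely or not
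at all, and it contains $c_j$ whenever it contains a vertex of color $j$. In
particular, $S$ contains some $c_j$.

Whenever $c_j\in S$, the set $S$ contains at least $s_j-1>T_j$ vertices of color
$j$, and hence a vertex of $P_0$. So $S$ contains $P_0$. As every color occurs
on $P_0$, it follows that $S$ contains every $c_j$. The $d$ disjoint sets
$N[c_j]\cap S$ have at least $s_j$ elements each and at most $k$ elements in
total, so each has exactly $s_j$. With $I=\{i\ge1\mid V(P_i)\subseteq S\}$, this
says that $1+a_0(j)+\sum_{i\in I}a_i(j)=s_j$ for all $j$, that is,
$\sum_{i\in I}a_i=t$.

By Lemma~\ref{lem:mss}, \SecSet{} and its exact version are therefore
\Wone-hard for treewidth. The other six variants follow as in
Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the \Sptwo-completeness of \SecSet{} and its variants from a
single reduction, whose graphs are split. A second reduction gives
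\Wone-hardness for treewidth. Its graphs become disjoint unions of paths after
the deletion of $d+4$ vertices, so it also gives \Wone-hardness for pathwidth
and for the feedback vertex number. Both constructions depend on vertices of
large degree, and neither says anything about graphs of bounded degree.

\end{document}
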